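\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\rn}{{\mathbb R^n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{exa}{Example}

\begin{document}
\title[Smooth densities of L\'evy processes]{A short proof of the Knopova--Schilling criterion for smooth transition densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knopova and Schilling showed that a L\'evy process has smooth transition densities with integrable derivatives exactly when the Hartman--Wintner condition holds. We give a short proof which mollifies the characteristic exponent and does not use the L\'evy--Khintchine formula. For isotropic processes in dimension $n\geq2$ we also remove a monotonicity assumption and correct a criterion stated in terms of the L\'evy measure.
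\end{abstract}

\section*{Introduction}

Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\rn$ started at the origin, and let $p_t$ be the law of $X_t$. These laws are determined by the \emph{characteristic exponent} $\psi$ through
\[
  \widehat p_t(\xi):=\int_\rn e^{i\xi\cdot x}\,p_t(dx)=e^{-t\psi(\xi)},\qquad t>0,\ \xi\in\rn.
\]
The function $\psi$ is continuous, $\psi(0)=0$, $\Re\psi\geq0$ and $\psi(-\xi)=\overline{\psi(\xi)}$. The L\'evy--Khintchine formula expresses it by a drift, a Gaussian covariance matrix $Q$ and a L\'evy measure $\nu$; see Sato \cite{Sato}.

Hartman and Wintner \cite{HW} observed that every $p_t$ has a continuous density if
\begin{equation}\label{hw}\tag{$\mathrm{HW}_\infty$}
  \lim_{|\xi|\to\infty}\frac{\Re\psi(\xi)}{\ln(1+|\xi|)}=\infty .
\end{equation}
Criteria based on $\nu$ were given later by Tucker \cite{Tu} and Kallenberg \cite{Ka}, among others. Knopova and Schilling \cite{KS} identified the regularity that \eqref{hw} characterizes: for all $t>0$ the density is smooth and its derivatives are integrable.

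The difficulty lies in the integrability. Condition \eqref{hw} makes $e^{-t\psi}$ decay rapidly, but $\psi$ need not be differentiable, so $e^{-t\psi}$ need not be a Schwartz function. The proofs known to us deal with this through the jumps of $X$. In \cite{KS} the L\'evy--Khintchine integral is split at $|y|=1$, the drift is adjusted, and the small-jump integral is differentiated and estimated to all orders. This exhibits $p_t$ as a Schwartz function convolved with a probability measure. Schilling, Sztonyk and Wang \cite{SSW} make the same argument quantitative. Earlier, Bodnarchuk and Kulik \cite[Section~5]{BK} had differentiated the L\'evy--Khintchine formula for the same purpose, under a Kallenberg-type condition.

The point of this note is that it suffices to \emph{mollify $\psi$}. If $\varphi$ is an even mollifier, then $\varphi*\psi$ is automatically smooth, and $\varphi*\psi-\psi$ is positive definite. Hence
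\[
  e^{-t\psi}=e^{-t\,\varphi*\psi}\cdot e^{t(\varphi*\psi-\psi)}
\]
is a Schwartz function times the Fourier transform of a finite measure. No L\'evy measure, decomposition of the process or Sobolev embedding is needed, and a Gaussian component makes no difference.

The positive definiteness is classical. It goes back to Harzallah \cite{Ha}, see also Berg and Forst \cite[\S18]{BF}, where it is a step towards the L\'evy--Khintchine formula; we include its short proof. The aim of writing $p_t$ as a Schwartz function convolved with a measure is taken from \cite{KS}, as are the easy implications (c)$\Rightarrow$(a) and (e)$\Rightarrow$(f) below. Our contribution is to obtain this factorization by mollification.

\medskip\noindent
\textbf{Notation:} For finite measures and integrable functions, $\widehat{\ \ }$ is defined as above. $S(\rn)$ is the Schwartz space, and $C_\infty(\rn)$ consists of the continuous functions tending to $0$ at infinity. A density of $p_t$ is again denoted by $p_t$, and $\nabla p_t\in L_1(\rn)$ is meant in the sense of distributions. The process is \emph{isotropic} if all $p_t$ are invariant under orthogonal maps; then $\psi(\xi)=g(|\xi|^2)\geq0$. Besides basic Fourier analysis we use Bochner's theorem: a continuous function on $\rn$ is positive definite if and only if it equals $\widehat m$ for a finite measure $m\geq0$. Results of \cite{KS} are numbered as in the arXiv version.

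\section{Main Results}

The following is \cite[Theorem~1]{KS}, without the assumption made there that $Q=0$.

\begin{theorem}\label{main}
For any L\'evy process $X$ in $\rn$, $n\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{hw} holds;
\item[(b)] every $p_t$, $t>0$, has a $C^\infty$ density, and $\nabla^\alpha p_t\in L_1(\rn)\cap C_\infty(\rn)$ for all $\alpha\in\mathbb N_0^n$;
\item[(c)] every $p_t$, $t>0$, has a density, and $p_t,\nabla p_t\in L_1(\rn)$.
\end{enumerate}
If $X$ is isotropic and $\psi(\xi)=g(|\xi|^2)$ with $g$ increasing, one may add to this list:
\begin{enumerate}
\item[(d)] every $p_t$, $t>0$, has a density in $C_\infty(\rn)$;
\item[(e)] every $p_t$, $t>0$, has a density in $L_\infty(\rn)$;
\item[(f)] $e^{-t\psi}\in L_1(\rn)$ for every $t>0$.
\end{enumerate}
\end{theorem}

The second result is independent of the first. It corrects \cite[Theorem~2]{KS} and involves the concentration function
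\[
  h(\varepsilon):=\int_{\rn\setminus\{0\}}\Big(1\wedge\frac{|y|^2}{\varepsilon^2}\Big)\,\nu(dy).
\]

\begin{theorem}\label{iso}
Let $X$ be an isotropic L\'evy process in $\rn$, $n\geq2$, with $Q=0$. Then \eqref{hw} holds if and only if $h(\varepsilon)/|\ln\varepsilon|\to\infty$ as $\varepsilon\to0$.
\end{theorem}

The same condition on $h$ appears in \cite[Theorem~1]{BK} for one-dimensional Ornstein--Uhlenbeck processes. In \cite[Theorem~2]{KS} the tail $\nu(B(0,\varepsilon)^c)\leq h(\varepsilon)$ stands in place of $h(\varepsilon)$. That condition is therefore sufficient for \eqref{hw}, but it is not necessary.

\begin{exa}
Let $n\geq2$, $r_1=1/2$ and $r_{k+1}=\exp(-r_k^{-3})$. Then $r_{k+1}\leq r_k^3\leq r_k/4$, so $r_k\leq2^{-k}$. With $\omega_r$ the uniform probability measure on the sphere $\{|y|=r\}$, put
\[
  \nu=\sum_{k\geq1}2^{-k}r_k^{-2}\,\omega_{r_k}.
\]
This is a rotation invariant L\'evy measure, since $\int|y|^2\,\nu(dy)=1$. For $r_{k+1}\leq\varepsilon<r_k$, the $(k+1)$st term alone gives $h(\varepsilon)\geq2^{-k-1}\varepsilon^{-2}\geq1/(2\varepsilon)$. By Theorem~\ref{iso}, the corresponding isotropic process satisfies \eqref{hw}. However, for $\varepsilon_k=2r_{k+1}$,
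\[
  \frac{\nu(B(0,\varepsilon_k)^c)}{|\ln\varepsilon_k|}\leq\frac{r_k^{-2}}{r_k^{-3}-\ln2}\xrightarrow[k\to\infty]{}0 .
\]
The argument for necessity in \cite{KS} applies l'Hospital's rule along a sequence, which is not valid. This does not affect Theorem~1 of that paper.
\end{exa}

\section{Proofs}

The proof of Theorem~\ref{main} needs one lemma, which is the classical fact mentioned in the Introduction.

\begin{lem}\label{pd}
If $\rho$ is a symmetric probability measure on $\rn$ with compact support, then $\rho*\psi-\psi=\widehat m$ for a finite measure $m\geq0$. Moreover, $|\psi(\xi)|\leq c\,(1+|\xi|^2)$.
\end{lem}

\begin{proof}
Since $\widehat\rho$ is real and at most $1$, the finite measure $m_s:=s^{-1}(1-\widehat\rho\,)\,p_s$ is positive for $s>0$. By Fubini's theorem,
\[
  \widehat m_s=\frac{e^{-s\psi}-\rho*e^{-s\psi}}{s}\xrightarrow[s\to0]{}\rho*\psi-\psi ,
\]
because $(1-e^{-s\psi})/s\to\psi$ locally uniformly. The limit is continuous and positive definite, so Bochner's theorem provides $m$.

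For $\rho=\frac12(\delta_\eta+\delta_{-\eta})$, the inequality $|\widehat m(\xi)|\leq\widehat m(0)$ reads
\begin{equation}\label{second}
  |\psi(\xi+\eta)+\psi(\xi-\eta)-2\psi(\xi)|\leq2\Re\psi(\eta).
\end{equation}
Taking $\eta=\xi$ gives $|\psi(2\xi)|\leq4|\psi(\xi)|$. Iterating this from the unit ball, where $\psi$ is bounded, gives the quadratic bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b): Fix an even probability density $\varphi\in C_c^\infty(\rn)$ and put $\theta:=\varphi*\psi$. By Lemma~\ref{pd}, $\theta=\psi+\widehat m$ with a finite measure $m$, and each derivative $\nabla^\alpha\theta=(\nabla^\alpha\varphi)*\psi$ is $O(1+|\xi|^2)$. So every derivative of $e^{-t\theta}$ is a polynomially bounded multiple of $e^{-t\theta}$. As $\widehat m$ is bounded, (a) shows that $e^{-t\theta}$ decays faster than any power of $|\xi|$. Thus $e^{-t\theta}\in S(\rn)$, that is, $e^{-t\theta}=\widehat q_t$ with $q_t\in S(\rn)$. Now
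\[
  \widehat p_t=e^{-t\theta}\,e^{t\widehat m}=\widehat q_t\,\widehat\sigma_t,
  \qquad\text{where}\quad
  \sigma_t:=\sum_{k\geq0}\frac{t^k}{k!}\,m^{*k}
\]
is a finite measure. Hence $p_t=q_t*\sigma_t$. By dominated convergence and Fubini's theorem, this function is smooth and $\nabla^\alpha p_t=(\nabla^\alpha q_t)*\sigma_t\in C_\infty(\rn)\cap L_1(\rn)$.

\medskip\noindent
(b)$\Rightarrow$(c) and (b)$\Rightarrow$(d)$\Rightarrow$(e) are immediate.

\medskip\noindent
(c)$\Rightarrow$(a): We have $|\xi_j|\,e^{-t\Re\psi(\xi)}=|\widehat{\partial_jp_t}(\xi)|\leq\|\partial_jp_t\|_{L_1}$ for each $j$. Therefore
\begin{equation}\label{decay}
  \sup_{\xi\in\rn}|\xi|\,e^{-t\Re\psi(\xi)}<\infty\qquad\text{for every }t>0.
\end{equation}
Taking logarithms gives $\liminf_{|\xi|\to\infty}\Re\psi(\xi)/\ln|\xi|\geq1/t$ for every $t>0$, which is (a).

\medskip\noindent
(e)$\Rightarrow$(f): By Plancherel's theorem,
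\[
  \|e^{-t\psi}\|_{L_1}=\|\widehat p_{t/2}\|_{L_2}^2=(2\pi)^n\|p_{t/2}\|_{L_2}^2\leq(2\pi)^n\|p_{t/2}\|_{L_\infty}.
\]

\medskip\noindent
(f)$\Rightarrow$(a): Let $v_n$ be the volume of the unit ball. Since $g$ is increasing,
\begin{equation}\label{ball}
  v_n|\xi|^ne^{-t\psi(\xi)}\leq\int_{|\zeta|\leq|\xi|}e^{-t\psi(\zeta)}\,d\zeta\leq\|e^{-t\psi}\|_{L_1}.
\end{equation}
This implies \eqref{decay}, and hence (a).
\end{proof}

Theorem~\ref{main} is now proved. For Theorem~\ref{iso} we use that an isotropic exponent is almost increasing when $n\geq2$. For unimodal processes, compare Grzywny \cite[Proposition~1]{Gr}.

\begin{lem}\label{mono}
If $X$ is isotropic and $n\geq2$, then $\psi(\zeta)\leq4\psi(\xi)$ whenever $|\zeta|\leq|\xi|$.
\end{lem}

\begin{proof}
Choose $w\perp\zeta$ with $|w|^2=|\xi|^2-|\zeta|^2/4$. Both vectors $\zeta/2\pm w$ have length $|\xi|$. Applying \eqref{second} to them gives $\psi(\zeta)+\psi(2w)\leq4\psi(\xi)$, and $\psi(2w)\geq0$.
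\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
We use the standard averaging argument, cf.\ \cite[Lemma~4]{Gr}. Here the L\'evy--Khintchine formula reads $\psi(\xi)=\int(1-\cos(\xi\cdot y))\,\nu(dy)$, so $\psi(\xi)\leq2h(1/|\xi|)$.

The mean of $1-\cos(\zeta\cdot y)$ over the ball $\{|\zeta|\leq r\}$ has the form $F(r|y|)$. The function $F$ is continuous and strictly positive on $(0,\infty)$. It satisfies $F(u)/u^2\to1/(2n+4)$ as $u\to0$, and $F(u)\to1$ as $u\to\infty$ by the Riemann--Lebesgue lemma. Hence $F(u)\geq c_n(1\wedge u^2)$ with $c_n>0$. Integrating against $\nu$ with $r=|\xi|$ and using Lemma~\ref{mono}, we get
\[
  c_n\,h(1/|\xi|)\leq\frac1{v_n|\xi|^n}\int_{|\zeta|\leq|\xi|}\psi(\zeta)\,d\zeta\leq4\psi(\xi).
\]
Thus $\psi(\xi)$ and $h(1/|\xi|)$ are comparable, and the claim follows.
\end{proof}

\section{Extensions}

Lemma~\ref{mono} also makes the monotonicity assumption in Theorem~\ref{main} unnecessary outside dimension one.

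\begin{prop}
For every isotropic L\'evy process in $\rn$, $n\geq2$, conditions \textup{(a)--(f)} of Theorem~\ref{main} are equivalent.
\end{prop}

\begin{proof}
Monotonicity of $g$ was used only in \eqref{ball}. By Lemma~\ref{mono}, that inequality remains true with $e^{-4t\psi(\xi)}$ on the left, and this still implies \eqref{decay}.
\end{proof}

\begin{rem}
Although the proof of Theorem~\ref{main} never refers to the jumps of $X$, one can see afterwards what the mollifier does to them. Inserting the L\'evy--Khintchine formula into $\widehat m=\varphi*\psi-\psi$ gives
\[
  m=(1-\widehat\varphi\,)\,\nu+\frac12\Big(\int_\rn\eta\cdot Q\eta\;\varphi(\eta)\,d\eta\Big)\,\delta_0 .
\]
So passing from $\psi$ to $\theta$ replaces $\nu$ by the possibly signed measure $\widehat\varphi\,\nu$, a soft version of the cut-off in \cite{KS}. Because this cut-off is a convolution in the variable $\xi$, all derivatives fall on $\varphi$, and no L\'evy--Khintchine integral has to be differentiated.
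\end{rem}

\end{document}
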